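# A short elementary proof of the Ng–Wu theorem on Loewy factorizable equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ng and Wu proved that every meromorphic solution of a generic Loewy factorizable equation is an elliptic function or a degeneration of one. We give a short self-contained proof. It uses neither Nevanlinna theory nor Wiman–Valiron theory, and its only estimate comes from Cauchy's inequality. A separate supplement shows that finitely many exceptional hypersurfaces suffice, and treats the second-order case that Ng and Wu left open.

## 1. The theorem and previous work

Let $n\ge1$, $D=d/dz$, and $\alpha,a_k,b_k\in\mathbb C$. We study solutions, meromorphic in $\mathbb C$, of

$$
[D-(a_nu+b_n)]\cdots[D-(a_1u+b_1)]\,(u-\alpha)=0. \tag{1}
$$

The class $W$ consists of the rational functions, the rational functions of one exponential $e^{\lambda z}$, and the elliptic functions. The main theorem of Ng and Wu is the following.

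**Theorem 1** ([NW, Theorem 1.4]). *There is a countable union $S$ of hypersurfaces in $\mathbb C^n$ such that, for $a=(a_1,\dots,a_n)\notin S$ and all $\alpha,b_1,\dots,b_n$, every meromorphic solution of (1) belongs to $W$. Hence Hayman's conjecture holds for these equations.*

Hayman's conjecture says that the Nevanlinna characteristic of a meromorphic solution of an algebraic differential equation of order $n$ satisfies $T(r,u)=O(\exp_{n-1}(Br^c))$ for some $B,c>0$. Here $\exp_l$ is the $l$-fold iterated exponential.

**The known proof.** Ng and Wu first expand (1) into monomials and find the dominant terms at a pole. They then derive a recursion for the indicial polynomial by a long multi-index computation [NW, Lemmas 3.2, 3.3 and Proposition 3.4]. They exclude transcendental entire solutions by Wiman–Valiron theory.

They finish with the method of Eremenko [E, Theorem 2]; see also [CN]. His theorem says that if an autonomous algebraic equation has one monomial of top degree and only finitely many formal Laurent solutions with a pole at $0$, then all its meromorphic solutions lie in $W$. Its proof uses Nevanlinna's lemma on the logarithmic derivative, and the later exposition [CNW] uses Clunie's lemma. I know of no simpler proof of Theorem 1 in the literature.

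**What is new.** The proof in Section 2 invokes none of these results. It makes three simplifications.

1. One elementary bound (Lemma 1) replaces Wiman–Valiron theory, Nevanlinna theory, and the analysis of possible pole orders.
2. Subtracting two solutions while keeping (1) in factored form replaces the multi-index computation by the single identity (4).
3. Evaluation at the one point $a=(1,2,\dots,n)$ shows that all the exceptional sets are proper.

Our set $S$ is contained in the one constructed in [NW], so no parameter values are lost.

**Borrowed ideas.** Recursion (2) is the one found in [NW], although we derive it differently. The passage from uniqueness at poles to periodicity is the argument of [E]. The choice of a maximum point in Lemma 1 is the classical rescaling device, familiar from Zalcman's lemma [Z] and from the doubling method of [PQS].

## 2. Proof of Theorem 1

### The exceptional set

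Define polynomials $g_k,p_k$ in $a$ and two further variables $x,j$ by $g_0=x$, $p_0=1$ and

$$
g_k=-(k+a_kx)\,g_{k-1},\qquad p_k=(j-k-a_kx)\,p_{k-1}-a_k\,g_{k-1}. \tag{2}
$$

Since $p_n$ has degree at most $n$ in $x$, the expression

$$
\Delta_{m,j}(a)=a_m^n\,p_n\big|_{x=-m/a_m}\qquad(1\le m\le n,\ \ j=1,2,\dots)
$$

is a polynomial in $a$. Let $S$ be the union of the zero sets of $a_1\cdots a_n$ and of all the $\Delta_{m,j}$.

None of these polynomials vanishes identically. Indeed, at $a=(1,2,\dots,n)$ we have $x=-1$ for every $m$. Then (2) gives $g_k=0$ for $k\ge1$, $p_1=j+1$, and $p_k=jp_{k-1}$ for $k\ge2$. Hence $p_n=(j+1)j^{n-1}\ne0$. So $S$ is a countable union of hypersurfaces.

From now on we assume $a_1\cdots a_n\neq0$.

### A solution is large only near its poles

**Lemma 1.** *There is a constant $C$, depending only on the coefficients of (1), with the following property. If a solution $u$ has no pole in the disc $|z-z_0|\le R$, where $0<R\le1$, then $|u(z_0)|\le C/R$.*

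*Proof.* We may assume $u(z_0)\ne0$. Let $w$ maximize $(R-|z-z_0|)\,|u(z)|$ on the disc, and put

$$
\rho=\tfrac12(R-|w-z_0|)>0,\qquad v(t)=\rho\,u(w+\rho t),\qquad M=|v(0)|.
$$

The maximum equals $2M$, so $R|u(z_0)|\le 2M$. It suffices to bound $M$.

For $|z-w|\le\rho$ we have $R-|z-z_0|\ge\rho$. Hence $|v(t)|\le2M$ for $|t|\le1$, and Cauchy's inequality gives $|v^{(i)}(0)|\le 2\,i!\,M$ for all $i$.

The function $v$ satisfies (1) with $\rho\alpha,\rho b_k$ in place of $\alpha,b_k$. Differentiation does not raise the degree of a polynomial in $v,v',\dots$. So this equation has the form

$$
a_1\cdots a_n\,v^{n+1}=P_\rho(v,v',\dots,v^{(n)}),\qquad \deg P_\rho\le n.
$$

The coefficients of $P_\rho$ are polynomials in $\rho$, and so are bounded for $0<\rho\le1$. Setting $t=0$ gives $M^{n+1}\le K\max(1,M)^n$, where $K$ depends only on the coefficients of (1). Thus $M\le\max(1,K)$. ∎

### Comparing two solutions at a pole

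Write (1) as $G_n=0$, where

$$
G_0=u-\alpha,\qquad G_k=G_{k-1}'-(a_ku+b_k)\,G_{k-1}. \tag{3}
$$

**Lemma 2.** *Let $u$ be a solution with a pole at $0$. Then the pole is simple, with residue $-m/a_m$ for some $m\in\{1,\dots,n\}$. If $\tilde u$ is another solution and $\tilde u-u=cz^{j-1}+O(z^j)$ with $c\neq0$ and $j\ge1$, then $\Delta_{m,j}(a)=0$.*

*Proof.* Lemma 1 with $R=|z_0|/2$ gives $|u(z_0)|\le2C/|z_0|$ for small $z_0\ne0$. So the pole is simple. Let $x\ne0$ be its residue. By (2), (3) and induction,

$$
G_k=z^{-k-1}\bigl(g_k+O(z)\bigr).
$$

Since $G_n=0$, we have $g_n=(-1)^nx\prod_{k=1}^n(k+a_kx)=0$. Thus $x=-m/a_m$ for some $m$.

Form $\tilde G_k$ from $\tilde u$ as in (3), and put $H_k=\tilde G_k-G_k$. Then $H_0=\tilde u-u$ and

$$
H_k=H_{k-1}'-(a_k\tilde u+b_k)\,H_{k-1}-a_kH_0\,G_{k-1}. \tag{4}
$$

Since $\tilde u=x/z+O(1)$, it follows from (2), (4) and induction that

$$
H_k=c\,z^{j-k-1}\bigl(p_k+O(z)\bigr).
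$$

Now $H_n=0$ forces $p_n=0$. ∎

### Conclusion

Let $a\notin S$ and let $u$ be a nonconstant meromorphic solution. Its periods form a discrete subgroup $\Gamma$ of $\mathbb C$.

If $z_1,z_2$ are poles with the same residue, then the solutions $u(z+z_1)$ and $u(z+z_2)$ coincide by Lemma 2. So $z_1-z_2\in\Gamma$. There are at most $n$ possible residues, so the poles lie in finitely many cosets of $\Gamma$.

By Lemma 1, $|u|\le C$ at every point whose distance from each pole exceeds $1$. There are three cases.

* **$\Gamma=\{0\}$.** Then $u$ has finitely many poles, so it is bounded near $\infty$. Hence $u$ is rational.
* **$\Gamma=\omega\mathbb Z$ with $\omega\neq0$.** Then $u(z)=f(e^{2\pi iz/\omega})$ with $f$ meromorphic in $\mathbb C\setminus\{0\}$. The poles of $u$ lie in a strip $|\operatorname{Im}(z/\omega)|\le h$, so $f$ is bounded near $0$ and near $\infty$. Hence $f$ is rational.
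* **$\Gamma$ is a lattice.** Then $u$ is elliptic.

Thus $u\in W$. In the three cases $T(r,u)$ is $O(\log r)$, $O(r)$ and $O(r^2)$ respectively, so Hayman's bound holds. This completes the proof of Theorem 1. ∎

## 3. Supplement: two stronger statements

This section is not needed for Theorem 1. It shows that Lemma 1 also gives more than is proved in [NW].

**Theorem 2.** *Let $a_1\cdots a_n\ne0$ and let $u$ be a nonconstant meromorphic solution of (1).*

*(a) If $\Delta_{m,j}(a)\ne0$ for $1\le m\le n$ and $1\le j\le4n-2$, then $u\in W$. So finitely many hypersurfaces suffice in Theorem 1.*

*(b) Suppose that $k\,a_m/a_k\notin\mathbb Z$ for $1\le k<m\le n$, and that $\Delta_{m,1}(a)\Delta_{m,2}(a)\ne0$ for all $m$. Then $u$ satisfies a Riccati equation with constant coefficients, and so is a Möbius transform of $z$ or of $e^{\lambda z}$. In particular, for generic $a$ there are no nonconstant elliptic solutions.*

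We build an auxiliary function from finitely many Laurent coefficients. This idea appears in the subequation method of Musette and Conte [MC], and Halburd and Wang [HW] use it together with Nevanlinna theory. Equations with infinitely many Laurent solutions are also studied by Demina [D]. I have not compared Theorem 2 with her results, and claim it only as an improvement on [NW].

**Lemma 3.** *Let $u$ be as in Theorem 2 and let $Q$ be a polynomial. If $F=Q(u,u')$ tends to $0$ at every pole of $u$, then $F\equiv0$.*

*Proof.* The function $F$ is entire. Choose $N\ge1$ such that $i+2l\le N$ for every monomial $u^i(u')^l$ of $Q$.

Suppose $F(z_0)\neq0$. Let $w$ maximize $(1-|z-z_0|)^N|F(z)|$ on $|z-z_0|\le1$, and put $\rho=\frac12(1-|w-z_0|)$. On $|z-w|\le\rho$ we have $|F|\le2^N|F(w)|$, so Schwarz's lemma gives

$$
|F(z)-F(w)|\le2^{N+1}|F(w)|\,|z-w|/\rho .
$$

Put $\delta=2^{-N-2}\rho$. In the disc $|z-w|\le\delta$ the function $F$ has no zero, and therefore $u$ has no pole.

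Lemma 1 gives $|u|\le2C/\delta$ on $|z-w|\le\delta/2$. Cauchy's inequality then gives $|u'(w)|\le4C/\delta^2$. Hence $|F(w)|\le C'\rho^{-N}$ with $C'$ independent of $z_0$, and

$$
|F(z_0)|\le(2\rho)^N|F(w)|\le2^NC'.
$$

By Liouville's theorem $F$ is constant. Finally, $u$ has a pole, since otherwise Lemma 1 would make it bounded and hence constant. So $F\equiv0$. ∎

**Lemma 4.** *Let $u$ be as in Theorem 2. Suppose its residues take at most $s$ values, where $s\geq 1$, and that $\Delta_{m,j}(a)\ne0$ for all $m$ and $1\le j\le N:=4s-2$. Then $Q(u,u')=0$ for some nonzero polynomial $Q$ whose monomials $u^i(u')^l$ satisfy $i+2l\le N$.*

*Proof.* At a pole $z_0$ write $u(z_0+t)=t^{-1}(x+c_1t+c_2t^2+\cdots)$. By Lemma 2, the coefficients $c_1,\dots,c_N$ are the same at all poles with residue $x$.

For $Q$ of the stated form, $Q(u,u')$ has a pole of order at most $N$ at $z_0$. Its coefficients of $t^{-N},\dots,t^0$ depend only on $Q$ and $x,c_1,\dots,c_N$. So the hypothesis of Lemma 3 amounts to at most $s(N+1)=4s^2-s$ homogeneous linear conditions on $Q$. There are $4s^2$ admissible monomials, so a nonzero $Q$ satisfies these conditions. Lemma 3 finishes the proof. ∎

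*Proof of Theorem 2(a).* Lemma 4 with $s=n$ gives $Q(u,u')=0$ with $Q\neq0$.

At a pole $z_0$, the function $y(z)=1/u(z_0+z)$ has a simple zero at $0$. Hence $y'=\varphi(y)$ for a holomorphic germ $\varphi$ at $0$. This germ is a root of $Q(1/t,-X/t^2)$, which is a nonzero polynomial in $X$ over the field of meromorphic germs at $t=0$. So only finitely many germs $\varphi$ occur.

Each $\varphi$ determines $y$, by uniqueness for the problem $y'=\varphi(y)$, $y(0)=0$. Thus two poles with the same $\varphi$ differ by a period. The poles therefore lie in finitely many cosets of $\Gamma$, and the three cases at the end of Section 2 give $u\in W$. ∎

*Proof of Theorem 2(b).* Let $m$ be least with $G_m\equiv0$. Then $m\ge1$ and $a_mu+b_m=G_{m-1}'/G_{m-1}$. So every residue $x$ of $u$ satisfies $a_mx\in\mathbb Z$.

Lemma 2, applied to the equation $G_m=0$, gives $x=-k/a_k$ with $k\le m$. The hypothesis forces $k=m$. So all residues are equal, and Lemma 4 with $s=1$ gives a nontrivial relation $Au'+q(u)=0$ with $A\in\mathbb C$ and $\deg q\le2$. Since $u$ is nonconstant, $A\ne0$. ∎

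**The second-order case left open in [NW].** For $n=2$, recursion (2) gives

$$
\Delta_{1,j}=a_1^2\,(j+1)\Bigl(j-2+\frac{a_2}{a_1}\Bigr),\qquad
\Delta_{2,j}=a_2^2\,(j+1)\Bigl(j-2+\frac{4a_1}{a_2}\Bigr).
$$

So Theorem 2(b) applies whenever $a_1a_2\ne0$ and $a_2/a_1\notin\mathbb Z$.

The unsolved case of [NW, Remark 1.8] is that in which $J=2-4a_1/a_2$ is an integer with $J=5$ or $J\ge7$. Then $a_2/a_1=4/(2-J)\notin\mathbb Z$. Hence every nonconstant meromorphic solution is a Möbius transform of $z$ or of $e^{\lambda z}$, and Hayman's conjecture holds in this case too.
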